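\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S^2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{Step #1.}}}

\begin{document}

\title{Time--delayed BSDEs and forward--backward systems on an arbitrary horizon: generic well--posedness, entropy selection and applications to finance}
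\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the path--dependent system
\[
\begin{cases}
dX(t)=d\eta(t)+b(t,X,Y(t))\,dt+\sigma(t,X)\,dW(t), & X(0)=0,\\
dY(t)=-f(t,X,Y(t),Z(t))\,dt+Z(t)\,dW(t), & Y(T)=h(X),
\end{cases}
\]
which contains backward equations with distributed delay. The coefficients are random, Lipschitz, and bounded at $(y,z)=0$. No smallness, monotonicity or non--degeneracy is assumed. We prove that, for every choice of the coefficients, the system has a unique and stable adapted solution for a residual set of inputs $\eta$. When $Y$ is scalar and $\sigma=0$, we prove that $Y(0)$ obeys a comparison principle and has a canonical extension to all data. In particular, if a constant outside a countable set is added to $f$ and $h$, then $Y(0)$ has the same limit along all well posed approximations, vanishing noise included. We deduce a Feynman--Kac formula and give applications to a large investor and to risk measures with memory.
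\end{abstract}

\textbf{AMS Classification subjects:} 60H10, 60H30, 35L65, 54E52\medskip

\textbf{Keywords or phrases:} Time--delayed generators; forward--backward systems; Baire category; entropy solutions; vanishing noise.

\section{Introduction}

The purpose of this paper is to solve, on a time interval of any length, the forward--backward system
\begin{equation}\label{FB}
\left\{
\begin{aligned}
X(t)&=\eta(t)+\int_0^t b(s,X,Y(s))\,ds+\int_0^t\sigma(s,X)\,dW(s),\\
Y(t)&=h(X)+\int_t^T f(s,X,Y(s),Z(s))\,ds-\int_t^T Z(s)\,dW(s).
\end{aligned}\right.
\end{equation}
Here $W$ is a Brownian motion, the input $\eta$ is a continuous adapted process, and the coefficients are random and depend on the past of $X$. With $b=y$ and $\sigma=0$ the forward component records the history of $Y$. Thus \eqref{FB} contains the backward stochastic differential equation (BSDE) with time--delayed generator
\begin{equation}\label{DB}
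Y(t)=\xi+\int_t^T F\Big(s,Y(s),Z(s),\zeta(s)+\int_{-\delta}^0\alpha(\theta)Y(s+\theta)\,d\theta\Big)ds-\int_t^TZ(s)\,dW(s),
\end{equation}
where $\zeta$ is an error in the observation of the memory.

Time--delayed BSDEs were introduced by Delong and Imkeller \cite{DI}. They solved them for a small horizon or a small Lipschitz constant, and showed by examples that existence and uniqueness may otherwise fail. Cordoni, Di Persio, Maticiuc and Z\u{a}linescu \cite{CDMZ} linked these equations to path--dependent Kolmogorov equations, when the delay or the corresponding Lipschitz constant is small; see also \cite{DGZ}. For forward--backward systems the picture is similar. Beyond short horizons \cite{An}, well--posedness is obtained from monotonicity \cite{HP}, from weak coupling \cite{PT}, from non--degeneracy of the forward equation \cite{MPY,De,Na}, or from conditions which keep a characteristic equation from exploding \cite{MWZZ,HRT}. Without assumptions of this kind there may be several solutions, and some of them persist under all uniformly small perturbations (Remark \ref{ex}).

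We drop all these assumptions, keeping only Lipschitz continuity and boundedness, and prove two results.

The first one (Theorem \ref{generic}) says that ill--posedness is exceptional. \emph{For any coefficients, any horizon and any dimensions, the inputs $\eta$ for which \eqref{FB} has a unique and stable solution form a residual set.} The solution is adapted to the given Brownian motion, and the probability space is not enlarged. Consequently the smallness conditions of \cite{DI,CDMZ} are unnecessary for a generic bounded generator with distributed delay (Theorem \ref{delay}).

The second one (Theorem \ref{main}) concerns \emph{all} data, for scalar $Y$ and $\sigma=0$. Although the system may have many solutions, \emph{its well posed neighbours agree on the value of $Y(0)$}, apart from countably many values of an additive constant. The value so selected is monotone in $(f,h)$, and it is the limit both of vanishing noise and of an explicit scheme.

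The second result is guided by the Kolmogorov equation of \eqref{FB}. If $\phi$ is the Brownian path and $x$ the path of $X$, this equation formally reads, with pathwise derivatives,
\begin{equation}\label{K}
\partial_tu+\tfrac12\mathrm{Tr}\,\partial^2_{\phi\phi}u+\langle b(t,\phi,x,u),\partial_xu\rangle+f(t,\phi,x,u,\partial_\phi u)=0,\qquad u(T,\cdot)=h .
\end{equation}
In the variable $x$ it is a scalar conservation law, and smallness serves to prevent shocks. For finite--dimensional conservation laws, vanishing viscosity selects the entropy solution at almost every point \cite{Kr,CP}. This link has been used for Markovian forward--backward systems in \cite{CD}, and to select equilibria of a linear--quadratic mean field game in \cite{DF}. In our case the state $x$ is infinite--dimensional, the coefficients are only measurable in $\phi$, the nonlinearity in $\partial_\phi u$ is not suited to $L^1$ estimates, and we need the value at one given point. We combine the transport--collapse scheme of Brenier \cite{Br1} with Kruzhkov's doubling of variables, carried out in $L^q$ with $q$ close to $1$. A small constant added to $f$ and $h$ pays for all the errors. Monotone one--parameter families of solutions were used earlier in \cite{Br2}. Equation \eqref{K} itself plays no role in the proofs.

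The category argument behind the first result goes back to Orlicz \cite{Or}; see \cite{LY,He,BMO} for ordinary, stochastic and backward equations. There the dense set of well posed problems is supplied by Lipschitz coefficients. Here Lipschitz problems can be ill posed, and the dense set has to be built from a noise hidden in short time windows of $W$. That noise can remove multiple equilibria is a familiar idea in economics \cite{FP,WY}.

Let us state the limits of these results. Genericity is meant in the sense of Baire, for a mean square norm. Point delays and delays in $Z$ are not covered. The past of $Y$ before time $0$ is prescribed, whereas \cite{DI,CDMZ} prolong $Y$ by $Y(0)$. Finally, for ill posed data we do not claim that the selected value is attained by an adapted solution.

The plan is the following. Section \ref{S2} contains the assumptions and some standard estimates. Section \ref{S3} deals with generic well--posedness, and Section \ref{S4} with the selection theorem and the Feynman--Kac formula. Two financial models are discussed in Section \ref{S5}. One technical proof is left to the Appendix.

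\section{Preliminaries}\label{S2}

\subsection{Notation and assumptions}

Let $T>0$, let $W$ be a $d$--dimensional Brownian motion and $(\cF_t)$ its augmented filtration. We write $\E_t=\E[\,\cdot\,|\cF_t]$. Let $\Lambda$ be the space of continuous paths $x:[0,T]\to\R^m$ with $x(0)=0$, and put $\|x\|_t=\sup_{s\le t}|x(s)|$. For a process $X$ we set $\|X\|^2=\E\|X\|_T^2$, and $\cS$ is the Banach space of adapted $\Lambda$--valued processes with $\|X\|<\infty$. A set is \emph{residual} if it contains a countable intersection of dense open sets.

The coefficients $b(t,x,y)\in\R^m$, $\sigma(t,x)\in\R^{m\times d}$ and $f(t,x,y,z)\in\R^k$ are progressively measurable, and $h(x)\in\R^k$ is $\cF_T$--measurable, for $x\in\Lambda$, $y\in\R^k$, $z\in\R^{k\times d}$. We assume that, for some $L\ge1$:

\begin{description}
\item[$(\mathrm A_1)$] the increments of $b,\sigma,f$ at time $t$ are bounded by $L(\|x-x'\|_t+|y-y'|+|z-z'|)$, and $|h(x)-h(x')|\le L\|x-x'\|_T$;
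\item[$(\mathrm A_2)$] $|b|$, $|\sigma|$, $|h|$ and $|f(t,x,0,0)|$ are bounded by $L$.
\end{description}

Random fields which are Lipschitz in their arguments are always defined on a countable dense set of arguments and extended by continuity. Replacing $x$ by $x+\eta_0$ in the coefficients, with $\eta_0\in\cS$, preserves both assumptions. A change of the initial value of $X$ is absorbed in the same way.

\subsection{The decoupled backward equation}

For $X\in\cS$, let $(Y^X,Z^X)$ be the unique square integrable solution of the second equation in \eqref{FB}. The following estimates are standard (see \cite{EPQ,BDHPS}), with $C$ depending on $L$, $T$ and the dimensions. First,
\begin{equation}\label{bd}
|Y^X|\le R:=(1+L)(1+T)e^{(1+L)^2T},\qquad \E\Big(\int_0^T|Z^X|^2ds\Big)^2\le C .
\end{equation}
The bound on $Y^X$ does not involve $b$. Hence a drift such as $b=y$ is admissible after truncation.

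Next, let $K$ be adapted and c\`adl\`ag, and let $(\bar Y,\bar Z)$ be square integrable with
\[
\bar Y(t)=\bar\xi+\int_t^Tf(s,X,\bar Y,\bar Z)\,ds+K(T)-K(t)-\int_t^T\bar Z\,dW .
\]
Applying the usual stability estimate to $\bar Y+K$ gives
\begin{equation}\label{st}
\|\bar Y-Y^X\|^2+\E\int_0^T|\bar Z-Z^X|^2ds\le C\big(\E|\bar\xi-h(X)|^2+\|K\|^2\big).
\end{equation}
Finally, if $0=t_0<\dots<t_n=T$ has mesh at most $\Delta$ and $n\Delta\le2T$, the Cauchy--Schwarz and Doob inequalities give
\begin{equation}\label{osc}
\E\Big(\Delta\sum_{j=1}^{n-1}\mathrm{osc}\big(Y^X;[t_{j-1},t_{j+1}]\big)\Big)^2\le C\Delta .
\end{equation}

\begin{lemma}\label{tight}
Let $g_n(t,\omega,p)$ be Lipschitz in $p$, uniformly in $(n,t,\omega)$, where $p$ runs over a separable Banach space. Suppose that $g_n(\cdot,\cdot,p)\to0$ in $dt\otimes\PP$--measure for each $p$. If the laws of the processes $p_n$ under $dt\otimes\PP$ are tight, then $g_n(t,p_n(t))\to0$ in measure. If moreover $|g_n(t,p_n(t))|\le C(1+|Z_n(t)|)$, with $Z_n$ bounded as in \eqref{bd}, then $\int_0^T|g_n(t,p_n(t))|\,dt\to0$ in $L^2$.
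\end{lemma}

\begin{proof}
Outside a set of small measure, $p_n(t)$ is close to one of finitely many fixed points. This gives the first claim, and the second follows by uniform integrability.
\end{proof}

We set
\[
\Psi(X):=X-\int_0^\cdot b(s,X,Y^X(s))\,ds-\int_0^\cdot\sigma(s,X)\,dW(s).
\]
By \eqref{st}, $\Psi:\cS\to\cS$ is Lipschitz, and system \eqref{FB} is the equation $\Psi(X)=\eta$.

\begin{definition}
An input $\eta\in\cS$ is \emph{well posed} if there is $X\in\cS$ with $\Psi(X)=\eta$, and every sequence such that $\Psi(X_n)\to\eta$ converges to $X$.
\end{definition}

For such an input the solution $(X,Y,Z)$ exists, is unique, and is the limit of all approximate solutions. If $X\mapsto X-\Psi(X)$ is a contraction, as happens on short horizons, every input is well posed.

\section{The forward--backward delayed system}\label{S3}

The first main result of the paper is the following.

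\begin{theorem}[Generic well--posedness]\label{generic}
Under $(\mathrm A_1)$--$(\mathrm A_2)$, the well posed inputs form a residual subset of $\cS$.
\end{theorem}

\begin{remark}
A growth restriction is needed. If $b=y$, $f=\sigma=0$ and $h(x)=x(T)/T$, taking expectations in \eqref{FB} gives $\E\eta(T)=0$. Hence there is no solution for a dense open set of inputs.
\end{remark}

\subsection{Systems driven by an independent noise}

Let $\Sigma:[0,T]\to\R^{m\times d}$ be deterministic, measurable and bounded, with $\int_0^T|\Sigma|^2dt\le mT$. Let $\Theta(t)$ be the orthogonal projection onto $\ker\Sigma(t)$. The processes
\[
N:=\int_0^\cdot\Sigma\,dW,\qquad W^\perp:=\int_0^\cdot\Theta\,dW
\]
are independent. We denote by $\Psi^\Sigma$ the map $\Psi$ associated with $(\Sigma\Sigma^*b,\ \sigma\Theta,\ f,\ h)$.

\begin{theorem}\label{noise}
Let $\eps>0$. Assume $(\mathrm A_1)$--$(\mathrm A_2)$, and assume that $b,\sigma,f,h$ satisfy the measurability conditions with respect to the augmented filtration of $W^\perp$. Then there is $X^*\in\cS$ with $\Psi^\Sigma(X^*)=\eps N$, and for all $X\in\cS$,
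\[
\|X-X^*\|\le C\big(\|e\|+\|e\|^{1/8}\big),\qquad e:=\Psi^\Sigma(X)-\eps N .
\]
The constant depends only on $\eps$, $L$, $T$ and the dimensions.
\end{theorem}

The proof is given in the Appendix. It uses the classical removal of the drift by Girsanov's theorem (compare \cite{Na}). What matters here is that $C$ does not depend on $\Sigma$.

\begin{remark}\label{indep}
Enlarge $W$ to $(W,B)$, where $B$ is an independent $m$--dimensional Brownian motion, and take $\Sigma=(0,I_m)$. Theorem \ref{noise} shows that $\eta_0+\eps B$ is well posed on the enlarged space, for every $\eta_0\in\cS$ adapted to $W$.
\end{remark}

\subsection{Proof of generic well--posedness}

\begin{proof}[Proof of Theorem \ref{generic}]

\step{I} Let $O_j$ be the open set of those $\eta$ which have a neighbourhood whose preimage under $\Psi$ has diameter less than $1/j$. Suppose that the range of $\Psi$ is dense, and let $\eta\in\bigcap_jO_j$. Then there are sequences with $\Psi(X_n)\to\eta$, and all of them are Cauchy. Since $\Psi$ is continuous, $\eta$ is well posed.

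It is therefore enough to show that the range of $\Psi$ and each $O_j$ are dense. After a translation we need only approximate $\eta_0=0$. Fix $\eps>0$. We will construct $N_n,X_n^*\in\cS$ with $\|N_n\|^2\le4mT$ such that
\begin{equation}\label{goal}
\Psi(X_n^*)-\eps N_n\to0,\qquad\text{and}\qquad \Psi(X_n)-\eps N_n\to0\ \Longrightarrow\ X_n-X_n^*\to0 .
\end{equation}
The second property implies that the diameter of $\{X:\|\Psi(X)-\eps N_n\|<1/n\}$ tends to $0$. Thus $\eps N_n\in O_j$ for large $n$, and both density statements follow because $\eps$ is arbitrary.

\step{II} Put $\Delta=T/n$, $t_j=j\Delta$ and $\tau=\Delta/(mn)$. For $0\le j<n$ and $1\le i\le m$, consider the window $I_{j,i}=[t_j+(i-1)\tau,\ t_j+i\tau)$. The windows have total length $\Delta$. With $e_i$ denoting the canonical basis vectors, set
\[
\Sigma_n=\sqrt{\Delta/\tau}\;e_ie_1^*\ \text{ on }I_{j,i},\qquad \Sigma_n=0\ \text{ elsewhere}.
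\]
Then $\int_{I_{j,i}}\Sigma_n\Sigma_n^*\,dt=\Delta\,e_ie_i^*$ and $\int_0^T|\Sigma_n|^2dt=mT$. Let $N_n,\Theta_n,W_n^\perp$ be the associated objects.

Let $\bar b_n,\sigma_n,f_n,h_n$ be the conditional expectations of $b,\sigma,f,h$ given $W_n^\perp$. The future increments of $W_n^\perp$ are independent of $\cF_t$, so these coefficients can be taken progressively measurable for the filtration of $W_n^\perp$. They satisfy $(\mathrm A_1)$--$(\mathrm A_2)$.

Since $\|W-W_n^\perp\|^2\le4\Delta$, we have $\E[\vartheta|W_n^\perp]\to\vartheta$ in $L^2$ for every bounded Lipschitz functional $\vartheta$ of $W$, hence for every $\vartheta\in L^2$. So the new coefficients converge in measure to the old ones, at each $(x,y,z)$. Finally set $b_n=0$ on $[0,t_1)$ and
\[
b_n(t,x,y)=\frac1\Delta\int_{t_{j-1}}^{t_j}\bar b_n(s,x,y)\,ds,\qquad t\in[t_j,t_{j+1}),\ j\ge1 .
\]
Let $\Psi_n$ be the map $\Psi^{\Sigma_n}$ built from $(b_n,\sigma_n,f_n,h_n)$. Theorem \ref{noise} provides $X_n^*$ with $\Psi_n(X_n^*)=\eps N_n$.

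\step{III} We claim that $\Psi_n(X_n)-\Psi(X_n)\to0$ whenever the laws of $X_n\in\cS$ are tight in $\Lambda$.

Let $Y_n=Y^{X_n}$, and let $\tilde Y_n$ solve the BSDE with data $(f_n,h_n)$ along $X_n$. By Lemma \ref{tight}, \eqref{bd} and \eqref{st}, $\|\tilde Y_n-Y_n\|\to0$. The two stochastic integrals differ by a term tending to $0$, by Lemma \ref{tight} and because $\Theta_n=I_d$ outside the windows.

The window $I_{j,i}$ contributes to the $i$-th component of the drift in $\Psi_n$ the amount
\[
\frac1\tau\int_{I_{j,i}}\int_{t_{j-1}}^{t_j}\bar b_n^{\,i}(s,X_n,\tilde Y_n(t))\,ds\,dt .
\]
Hence the two drift integrals differ, uniformly in time, by at most
\[
C\Big(\Delta+\int_0^T|\bar b_n-b|(s,X_n,Y_n(s))\,ds+\|\tilde Y_n-Y_n\|_T+\Delta\sum_j\mathrm{osc}\big(Y_n;[t_{j-1},t_{j+1}]\big)\Big).
\]
This tends to $0$ in $L^2$ by Lemma \ref{tight} and \eqref{osc}, and the claim is proved.

\step{IV} The functions $t\mapsto\int_0^t|\Sigma_n|^2ds$ are continuous and converge uniformly to $mt$, so they are equicontinuous. As $b_n$ and $\sigma_n$ are bounded, both $(N_n)$ and $(X_n^*)$ are tight. Step III now gives the first part of \eqref{goal}.

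Suppose that $\Psi(X_n)-\eps N_n\to0$. The processes $X_n-\Psi(X_n)$ have bounded drift and diffusion coefficients, so $(X_n)$ is tight. By Step III, $\Psi_n(X_n)-\eps N_n\to0$. The estimate of Theorem \ref{noise}, which is uniform in $n$, yields $X_n-X_n^*\to0$.
\end{proof}

\subsection{The backward delayed equation}

Let $\delta>0$ be arbitrary and let $\xi$ be bounded and $\cF_T$--measurable. We put $Y=0$ on the negative half--line; another prescribed past can be included in the generator. We write $Y_t=(Y(t+\theta))_{\theta\in[-\delta,0]}$, regarded as an element of $H=L^2([-\delta,0];\R^k)$.

Let $\mathfrak F_L$ be the set of progressively measurable generators $F(t,y,z,\hat y)$, $\hat y\in H$, which are $L$--Lipschitz in $(y,z,\hat y)$ and satisfy $|F(t,0,0,\hat y)|\le L$. We endow it with convergence in $dt\otimes\PP$--measure at each $(y,z,\hat y)$. It suffices to test a countable dense set of arguments, so this topology comes from a complete metric.

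\begin{theorem}\label{delay}
Let $T$, $\delta$, $L$ and $k$ be arbitrary.

\noindent$(a)$ Let $\alpha\in C^1([-\delta,0])$ with $\alpha(0)\ne0$. Let $F(t,y,z,v)$ be progressively measurable and Lipschitz in $(y,z,v)$, with $F(t,0,0,v)$ bounded. Then \eqref{DB} has a unique solution for a residual set of $\zeta\in\cS$ (with $m=k$).

\noindent$(b)$ For a residual set of $F\in\mathfrak F_L$ there is a unique solution of
\begin{equation}\label{DB2}
Y(t)=\xi+\int_t^TF(s,Y(s),Z(s),Y_s)\,ds-\int_t^TZ(s)\,dW(s).
\end{equation}
\end{theorem}

\begin{proof}
In both cases the solutions obey bounds of the form \eqref{bd}. We take for $b(y)$ the projection of $y$ on a ball containing all their values, and $\sigma=0$, $h=\xi$. Paths are extended by $0$ to negative times.

$(a)$ Put
\[
Mx(t)=\alpha(0)x(t)-\alpha(-\delta)x(t-\delta)-\int_{-\delta}^0\alpha'(\theta)x(t+\theta)\,d\theta .
\]
For the equivalent norm with weight $e^{-\beta t}$ and $\beta$ large, $M-\alpha(0)I$ has small norm. So $M$ is an isomorphism of $\cS$. By integration by parts, \eqref{DB} is system \eqref{FB} with $f(t,x,y,z)=F(t,y,z,Mx(t))$ and $\eta=M^{-1}\zeta$. Theorem \ref{generic} applies.

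$(b)$ Divide $[-\delta,0]$ into $N$ equal cells, and let $\pi_N$ be the orthogonal projection of $H$ on the corresponding step functions. As for \eqref{osc}, $\E\int_0^T\|Y_t-\pi_NY_t\|_H^2dt\le C/N$ for all solutions of all the equations \eqref{DB2}. Hence the triples $(Y(t),Z(t),Y_t)$ are tight under $dt\otimes\PP$, and Lemma \ref{tight} applies to them.

Let $\nabla_Nx(t)\in H$ be equal to $(x(t+\theta')-x(t+\theta))/(\theta'-\theta)$ on each cell $[\theta,\theta')$. For $F\in\mathfrak F_L$, set
\[
F^{N,\eta}(t,y,z,\hat y)=F(t,y,z,\pi_N\hat y+\nabla_N\eta(t)).
\]
This generator belongs to $\mathfrak F_L$, and its equation is \eqref{FB} with $f=F(t,y,z,\nabla_Nx(t))$. By Theorem \ref{generic}, the generators $F^{N,\eta}$ with $\eta$ well posed are dense in $\mathfrak F_L$.

If $F_i$ converges to such a generator and $Y_i$ solves the equation for $F_i$, put $X_i=\eta+\int_0^\cdot Y_i\,ds$. Lemma \ref{tight} and \eqref{st} give $Y_i-Y^{X_i}\to0$. Thus $\Psi(X_i)\to\eta$, and $Y_i$ converges to the solution for $F^{N,\eta}$.

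Let $O_j$ now be the open set of generators having a neighbourhood whose solutions, taken together, have diameter less than $1/j$. We have shown that $O_j$ is dense. If $F\in\bigcap_jO_j$, there is at most one solution. Moreover, the solutions for generators of the dense family converging to $F$ form a Cauchy sequence. Its limit solves \eqref{DB2}, by Lemma \ref{tight} and \eqref{st}.
\end{proof}

\section{The scalar equation -- proof of the selection theorem}\label{S4}

In this section we add the assumption
\begin{description}
\item[$(\mathrm A_3)$] $k=1$ and $\sigma=0$.
\end{description}
The dimension $m$ remains arbitrary. A diffusion term which does not depend on $X$ is part of $\eta$.

We absorb $\eta$ in the coefficients, and call \emph{data} a triple $D=(b,f,h)$ satisfying the assumptions for some $L$. We say that $D$ is well posed if the input $0$ is, and we then write $(X^D,Y^D,Z^D)$ for the solution. We also use the following notation.
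\begin{itemize}
\item $D^c=(b,f+c,h+c)$ for $c\in\R$.
\item $D\le D'$ if $b=b'$, $f\le f'$ and $h\le h'$; and $D\prec D'$ if $D^c\le D'$ for some $c>0$.
\item $D_i\to D$ if the assumptions hold with a common $L$ and the coefficients converge in measure at each $(x,y,z)$.
\end{itemize}
By Theorem \ref{generic}, all data are limits of well posed data.

\begin{theorem}[Selection]\label{main}
There is exactly one pair of real functionals $\cE^-\le\cE^+$, defined on all data, such that:

\noindent$(a)$ if $D$ is well posed, then $\cE^-(D)=\cE^+(D)=Y^D(0)$;

\noindent$(b)$ if $D_i\to D$, then $\cE^-(D)\le\liminf_i\cE^-(D_i)$ and $\limsup_i\cE^+(D_i)\le\cE^+(D)$;

\noindent$(c)$ if $D\prec D'$, then $\cE^+(D)\le\cE^-(D')$.

\noindent Both functionals are nondecreasing. For every $D$, one has $\cE^-(D^c)=\cE^+(D^c)$ for all but countably many $c$.
\end{theorem}

When the two values agree, we call their common value $\cE(D)$ the \emph{entropy value} of $D$.

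\begin{corollary}\label{cor}
$(i)$ If $D\le D'$ are well posed, then $Y^D(0)\le Y^{D'}(0)$.

\noindent$(ii)$ Let $D$ be arbitrary and let $c$ lie outside a countable set depending only on $D$. Then $Y^{D_i}(0)\to\cE(D^c)$ for every sequence of well posed data $D_i\to D^c$.

\noindent$(iii)$ For the same $c$, let $Y^\eps$ be the solution of \eqref{FB} with coefficients $D^c$ and input $\eps B$, where $B$ is an independent Brownian motion. Then $Y^\eps(0)\to\cE(D^c)$ as $\eps\to0$.
\end{corollary}

\begin{remark}\label{ex}
Take $m=1$, $b=y$ (truncated), $f=0$ and $h(x)=g(x(T))$, where $g(v)=\max(-1,\min(1,Kv))$ and $KT>1$. For small $|c|$, both functions $Y(t)=\pm1+c(1+T-t)$ solve the system for $D^c$. They remain solutions for all inputs which are small uniformly in $(t,\omega)$. So Theorem \ref{generic} is false for the essential supremum norm.

By the Hopf--Cole formula, $Y^\eps(0)-c(1+T)$ is the mean of $g$ under the probability density proportional to
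\[
\exp\Big\{\eps^{-2}\Big(\int_0^vg(w)\,dw-\frac{v^2}{2T}+c\Big(1+\frac T2\Big)v\Big)\Big\}.
\]
Hence $\cE(D^c)=\mathrm{sign}(c)+c(1+T)$ for small $c\ne0$, and $\cE^\pm(D)=\pm1$. Exceptional constants do occur, and the selected solution is neither always the largest nor always the smallest.
\end{remark}

The proof of Theorem \ref{main} rests on a discrete scheme, which we study first.

\subsection{A monotone scheme}

Let $0<\Delta\le\min(1,T)$, $n=\lceil T/\Delta\rceil$ and $t_j=(T-(n-j)\Delta)^+$. All steps have length $\Delta$, except possibly the first, and $n\Delta\le2T$. Put $\gamma=\Delta^2$ and $\chi(v)=\min(1,\max(0,\frac12+\frac v{2\gamma}))$. For a bounded continuous $\varphi:\R\to\R$, define
\[
\cC(\varphi)=\int_\R\big[\chi(\varphi(y)-y)-\mathbf 1_{\{y<0\}}\big]dy .
\]
This is a smoothed form of the collapse operator of \cite{Br1}. It is nondecreasing in $\varphi$ and leaves constants unchanged.

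Let $y^+$ be the largest root of $\varphi(y)=y-\gamma$, and $y^-$ the smallest root of $\varphi(y)=y+\gamma$. The function $\chi(\varphi(y)-y)$ equals $1$ below $y^-$ and $0$ above $y^+$. Therefore
\begin{equation}\label{roots}
y^-\le\cC(\varphi)\le y^+,\qquad|\varphi(y^\pm)-y^\pm|=\gamma .
\end{equation}
Set $H(v,v',y)=(\chi(v-y)-\chi(v'-y))_+$, so that $\int_\R H(v,v',y)\,dy=(v-v')_+$. A translation in the integral defining $\cC(\varphi')$ shows that, for all $s\in\R$,
\begin{equation}\label{kin}
\big(\cC(\varphi)-\cC(\varphi')-s\big)_+\le\int_\R H\big(\varphi(y),\varphi'(y-s)+s,y\big)\,dy .
\end{equation}

Put $b_0=0$ and $b_j(x,y)=\int_{t_{j-1}}^{t_j}b(s,x,y)\,ds$ for $j\ge1$. Let $x\oplus_jv$ be the path which equals $x$ on $[0,t_j]$, is affine with increment $v$ on $[t_j,t_{j+1}]$, and is constant afterwards. We define $u_n=h$ and, going backwards:
\begin{itemize}
\item $w_j(x)$ is the value at $t_j$ of the BSDE on $[t_j,t_{j+1}]$ with generator $f(s,x,\cdot,\cdot)$ and terminal value $u_{j+1}(x)$;
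\item $u_j(x)=\cC\big(y\mapsto w_j(x\oplus_jb_j(x,y))\big)$.
\end{itemize}
These fields are $\cF_{t_j}$--measurable, and they are bounded by $R$ by comparison with an ordinary differential equation. They are Lipschitz in $x$, with constants depending on $\Delta$, so $\cF_{t_j}$--measurable paths may be substituted in them. The value of the scheme is the number
\[
v_\Delta(D):=u_0(0)=w_0(0).
\]
The scheme preserves the set $\Lambda_L$ of paths which are $L$--Lipschitz in time.

\begin{lemma}\label{mono}
Let $\rho\ge0$ and $C_1=L(1+2T)e^{2LT}$. Suppose that the data $D,D'$ satisfy
\[
|b-b'|\le\rho,\qquad f+C_1\rho\le f',\qquad h+C_1\rho\le h'
\]
for all $x\in\Lambda_L$. Then $w_j(x)\le w_j'(x')$ for all $x,x'\in\Lambda_L$ with $\|x-x'\|_{t_{j+1}}\le\rho$. In particular $v_\Delta(D)\le v_\Delta(D')$.
\end{lemma}

\begin{proof}
Put $d_0=\rho$ and $d_{j+1}=(1+LΔ)d_j+\Delta\rho$, so that $\rho\le d_j\le C_1\rho/L$. We show by backward induction that $u_j(x)\le u_j'(x')$ if $\|x-x'\|_{t_j}\le d_j$. This holds for $j=n$.

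If it holds for $j+1$, the comparison theorem for scalar BSDEs gives $w_j(x)\le w'_j(x')$ whenever $\|x-x'\|_{t_{j+1}}\le d_{j+1}$. When $\|x-x'\|_{t_j}\le d_j$, the paths $x\oplus_jb_j(x,y)$ and $x'\oplus_jb'_j(x',y)$ are within $d_{j+1}$ of each other for every $y$. The monotonicity of $\cC$ completes the induction.
\end{proof}

The next lemma shows that the scheme produces approximate solutions of the original system, adapted to $W$.

\begin{lemma}\label{cons}
There is $X_\Delta\in\cS$, with paths in $\Lambda_L$, such that
\[
\|\Psi(X_\Delta)\|+\max_j\big\|Y^{X_\Delta}(t_j)-u_j(X_\Delta)\big\|_{L^2}\le C\sqrt\Delta ,
\]
where $C$ depends only on $L$, $T$ and the dimensions.
\end{lemma}

\begin{proof}
For each sequence of signs $e=(e_0,\dots,e_{n-1})$ we build an adapted path $X^e$. Given $X^e$ on $[0,t_j]$, let $y_j^\pm$ be the roots in \eqref{roots} for $\varphi(y)=w_j(X^e\oplus_jb_j(X^e,y))$. Choose an $\cF_{t_j}$--measurable $p_j\in[0,1]$ with
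\[
p_jy_j^++(1-p_j)y_j^-=u_j(X^e).
\]
Extend $X^e$ with the increment $b_j(X^e,y_j^{e_j})$. Let $(Y_j^e,Z_j^e)$ solve the BSDE on $[t_j,t_{j+1}]$ along $X^e$, with terminal value $u_{j+1}(X^e)$. Then $|Y_j^e(t_j)-y_j^{e_j}|=\gamma$. These objects involve only $e_0,\dots,e_j$, and $y_j^\pm,p_j$ do not involve $e_j$.

We now draw the signs from $W$. Let $\tau>0$ be smaller than all the steps, and let $\Phi$ be the standard normal distribution function. Put $e_j=+$ if and only if
\[
\Phi\big(\tau^{-1/2}(W^1(t_j+\tau)-W^1(t_j))\big)\le p_j .
\]
With these random signs, $X(t):=X^e((t-\tau)^+)$ is adapted. Define
\[
\bar Y(t)=\E_t[Y_j^e(t_j+\tau)]\ \text{ on }[t_j,t_j+\tau),\qquad \bar Y=Y_j^e\ \text{ on }[t_j+\tau,t_{j+1}),
\]
and $\bar Y(T)=h(X^e)$. Let $\bar Z$ be the integrand of the martingale part of $\bar Y$. For fixed $\Delta$, $\E\int_0^T|\bar Z|^2ds$ stays bounded as $\tau\to0$.

There are finitely many sign sequences, so $Y_j^e(t_j+\tau)-Y_j^e(t_j)\to0$ in $L^2$ as $\tau\to0$. Also $\E_{t_j}[y_j^{e_j}]=u_j(X^e)$, which equals $\bar Y(t_j-)$ for $j\ge1$. Thus $\bar Y(t_j)-u_j(X^e)$ has $L^2$ norm at most $\gamma+o(1)$.

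The drift omitted on the intervals $[t_j,t_j+\tau)$ is $o(1)$, and so is the effect of replacing $X^e$ by $X$. Since $n\gamma\le2T\Delta$, estimate \eqref{st} gives $\|\bar Y-Y^X\|\le C\Delta+o(1)$. For $\tau$ small enough we obtain
\[
\|Y^X(t_j)-u_j(X)\|_{L^2}+\|Y^X(t_j+\tau)-y_j^{e_j}\|_{L^2}\le C\Delta .
\]
Finally $X^e(t_{j+1})=\sum_{i=1}^j\int_{t_{i-1}}^{t_i}b(s,X^e,y_i^{e_i})\,ds$. Together with \eqref{osc}, this gives $\|\Psi(X)\|\le C\sqrt\Delta$.
\end{proof}

\subsection{Doubling of variables}

The Lipschitz constants of the scheme need not stay bounded as $\Delta\to0$. The following estimate replaces them.

\begin{proposition}\label{key}
If $D_i\to D$, $D_i'\to D'$ and $D\prec D'$, then
\[
\limsup_{i\to\infty}\ \limsup_{\Delta\to0}\ \big(v_\Delta(D_i)-v_\Delta(D_i')\big)\le0 .
\]
\end{proposition}

\begin{proof}
Choose $r\in(0,1)$ with $D^{3r}\le D'$, and choose $L$ valid for all the data and their shifts by at most $2r$. We write $(b,f,h)$ for $D_i^{r}$ and $(b',f',h')$ for $(D_i')^{-r}$. As $i\to\infty$, the quantities $|b-b'|$, $(f+r-f')_+$ and $(h+r-h')_+$ tend to $0$ in measure at each $(x,y,z)$.

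\step{I} \emph{Reduction to finite dimension.} Let $N\ge2$ and $s_l=lT/N$. For $a=(a_1,\dots,a_{N-1})\in(\R^m)^{N-1}$, put $|a|=\max_l|a_l|$. Let $\hat a\in\Lambda$ be affine between the points $s_l$, with $\hat a(s_1)=0$ and $\hat a(s_{l+1})=a_l$. On $[0,t]$, this path involves only the $a_l$ with $s_l<t$. Let $\Pi x$ be the path $\hat a$ for $a=(x(s_l))_l$.

Evaluate the coefficients $(b,f,h)$ at $\Pi x+\hat a$ instead of $x$, and let $U_0(a)$ be the value of the scheme for these new data. Define $U_0'$ in the same way. For $x\in\Lambda_L$ and $|a|\le T/N$ we have $\|\Pi x+\hat a-x\|_T\le(2L+1)T/N$. By Lemma \ref{mono} we can fix $N$, depending only on $r,L,T$, so that
\begin{equation}\label{low}
v_\Delta(D_i)-v_\Delta(D_i')\le U_0(a)-U_0'(a')\qquad\text{for }|a|,|a'|\le T/N .
\end{equation}

In the variable $a+(x(s_l\wedge t_j))_l$, which we again call $a$, the scheme takes the following form. We have $U_n(a)=h(\hat a)$. Let $(Y^a,Z^a)$ solve the BSDE on $[t_j,t_{j+1}]$ with generator $f(s,\hat a,\cdot,\cdot)$ and terminal value $U_{j+1}(a)$, and let $V_j(a)=Y^a(t_j)$. Then
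\[
U_j(a)=\cC\big(y\mapsto V_j(A_{j,y}a)\big),\qquad(A_{j,y}a)_l=a_l+\theta_{j,l}\,b_j(\hat a,y),
\]
where $\theta_{j,l}\in[0,1]$ is the proportion of $[t_j,t_{j+1}]$ lying before $s_l$. The increment $b_j(\hat a,y)$ depends only on coordinates with $\theta_{j,l}=0$. So $A_{j,y}$ is a shear and preserves Lebesgue measure. Also $|A_{j,y}a-a|\le L\Delta$. Primes denote the same objects for $(b',f',h')$.

From now on, constants may depend on $r,L,T,N$ and the dimensions, but not on $i$ or $\Delta$.

\step{II} \emph{The error terms.} Apply \eqref{kin} with $s=0$ and $\varphi'$ equal to a constant $\nu$. Integrate against $e^{-|a|}da$, change variables by $A_{j,y}$, and integrate over $\nu>-R$. This gives
\[
\int(U_j+R)^2e^{-|a|}da\le e^{L\Delta}\int(V_j+R)^2e^{-|a|}da .
\]
It\^o's formula gives
\[
\E(V_j+R)^2+\tfrac12\E\int_{t_j}^{t_{j+1}}|Z^a|^2ds\le\E(U_{j+1}+R)^2+C\Delta .
\]
Summing over $j$, we obtain
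\begin{equation}\label{en}
\int\E\int_0^T|Z^a(s)|^2ds\;e^{-|a|}da\le C .
\end{equation}
Now put
\begin{multline*}
\mathfrak e=\int\E\Big[(h+r-h')_+(\hat a)+\int_0^T\sup_{|y|\le R+1}|b-b'|(s,\hat a,y)\,ds\\
+\int_0^T(f+r-f')_+(s,\hat a,Y^a(s),Z^a(s))\,ds\Big]e^{-|a|}da .
\end{multline*}
By \eqref{en}, the set $\{|Z^a|>K\}$ contributes at most $C/K$ to the last term. On compact sets of $(y,z)$ the convergence in measure is uniform, by the Lipschitz property. Dominated convergence then shows that $\mathfrak e\to0$ as $i\to\infty$, uniformly in $\Delta$.

\step{III} \emph{The transport step.} Let $q\in(1,2]$ and $\lambda\ge2e^{2LT}$, and assume that $\lambda L\Delta(2R+2)\le1$. Put
\[
\lambda_j=\lambda(1+L\Delta)^{-j}\ge\lambda e^{-2LT},\qquad \mu_j(a,a')=e^{-|a|-\lambda_j|a-a'|},
\]
and
\[
J_j=\E\iint\big(U_j(a)-U'_j(a')\big)_+^q\,\mu_j\,da\,da',\qquad
\tilde J_j=\E\iint\big(V_j(a)-V'_j(a')\big)_+^q\,\mu_{j+1}\,da\,da' .
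\]
For $s>0$, inequality \eqref{kin} reads
\[
\big(U_j(a)-U_j'(a')-s\big)_+\le\int H\big(V_j(\tilde a),V_j'(\tilde a')+s,y\big)dy,
\qquad\tilde a=A_{j,y}a,\quad\tilde a'=A'_{j,y-s}a' .
\]
The integrand vanishes unless $s\le2R$ and $|y|\le R+1$. Let
\[
\epsilon_j(a)=\sup_{|y|\le R+1}|b_j-b_j'|(\hat a,y).
\]
This quantity is at most $2L\Delta$, and it takes the same value at $a$ and at $\tilde a$. We have
\[
|\tilde a-\tilde a'|\le(1+L\Delta)|a-a'|+L\Delta s+\epsilon_j(a).
\]
Since $e^v\le1+2v$ on $[0,1]$, it follows that
\[
\mu_j(a,a')\le e^{L\Delta}\,\mu_{j+1}(\tilde a,\tilde a')\big(1+2\lambda L\Delta s+2\lambda\epsilon_j(\tilde a)\big).
\]
For fixed $(y,s)$ we change variables from $(a,a')$ to $(\tilde a,\tilde a')$. We then integrate in $y$, and finally in $s>0$ against $\psi(s)=q(q-1)s^{q-2}$. For $0\le w\le2R$,
\[
\int_0^\infty\psi(s)(w-s)_+ds=w^q,\qquad
\int_0^\infty s\,\psi(s)(w-s)_+ds=\frac{q-1}{q+1}\,w^{q+1}\le(q-1)R\,w^q .
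\]
Hence
\begin{equation}\label{tr}
J_j\le e^{L\Delta}\big(1+2LR(q-1)\lambda\Delta\big)\tilde J_j+C\lambda\int\E\epsilon_j(a)\,e^{-|a|}da .
\end{equation}

\step{IV} \emph{The backward step.} Fix $a,a'$, and let $\bar Y=Y^a-Y'^{\,a'}$ and $\bar Z=Z^a-Z'^{\,a'}$ on $[t_j,t_{j+1}]$. The difference of the generators is at most $L|\bar Y|+L|\bar Z|+G$, where
\[
G=(f+r-f')_+(s,\hat a,Y^a,Z^a)+(L|a-a'|-r)_+ .
\]
The function $v\mapsto v_+^q$ is $C^1$ and has a locally integrable second derivative, so It\^o's formula applies to it. On $\{\bar Y>0\}$ we have
\[
qL\bar Y^{q-1}|\bar Z|\le\frac{q(q-1)}2\,\bar Y^{q-2}|\bar Z|^2+\frac{L^2}{q-1}\,\bar Y^q .
\]
Gronwall's lemma therefore gives
\begin{equation}\label{bs}
\E\big(V_j(a)-V_j'(a')\big)_+^q\le e^{(2L+\frac{L^2}{q-1})\Delta}\Big(\E\big(U_{j+1}(a)-U_{j+1}'(a')\big)_+^q+4R\,\E\int_{t_j}^{t_{j+1}}G\,ds\Big).
\end{equation}
At the terminal time,
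\[
\big(U_n(a)-U_n'(a')\big)_+^q\le2R\big[(h+r-h')_+(\hat a)+(L|a-a'|-r)_+\big].
\]

\step{V} \emph{Conclusion.} Put $\kappa=re^{-2LT}/(4L)$. On $\{L|a-a'|>r\}$ we have $\lambda_j|a-a'|\ge2\kappa\lambda+|a-a'|$. Thus
\[
\iint(L|a-a'|-r)_+\,\mu_j\,da\,da'\le Ce^{-2\kappa\lambda}.
\]
Fix $q$ so close to $1$ that $4TLR(q-1)\le\kappa$. This choice does not depend on $\lambda$. Iterating \eqref{tr} and \eqref{bs}, and using $n\Delta\le2T$, we get
\[
J_0\le Ce^{\kappa\lambda}\big(e^{-2\kappa\lambda}+\lambda\mathfrak e\big).
\]
The integral of $\mu_0$ over $\{|a|,|a'|\le T/N\}$ is at least $C^{-1}\lambda^{-mN}$. By \eqref{low},
\[
\big(v_\Delta(D_i)-v_\Delta(D_i')\big)_+^q\le C\lambda^{mN}\big(e^{-\kappa\lambda}+\lambda e^{\kappa\lambda}\mathfrak e\big).
\]
We let $\Delta\to0$, then $i\to\infty$, and then $\lambda\to\infty$.
\end{proof}

\subsection{The entropy value and the Feynman--Kac formula}

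\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline v(D)$ and $\underline v(D)$ be the upper and lower limits of $v_\Delta(D)$ as $\Delta\to0$. By Lemma \ref{mono} they are nondecreasing in $D$. Hence so are
\begin{equation}\label{def}
\cE^+(D):=\inf_{c>0}\overline v(D^c),\qquad\cE^-(D):=\sup_{c>0}\underline v(D^{-c}),
\end{equation}
and $\cE^-\le\underline v\le\overline v\le\cE^+$.

$(a)$ Apply Lemma \ref{cons} to $D^c$, $|c|\le1$, and use \eqref{st}. This gives $X$ with
\[
\|\Psi(X)\|+|Y^X(0)-v_\Delta(D^c)|\le C(\sqrt\Delta+|c|),
\]
where $\Psi$ and $Y^X$ refer to $D$. If $D$ is well posed, it follows that $v_\Delta(D^c)\to Y^D(0)$ as $(\Delta,c)\to0$.

$(b)$ For $c>0$, Proposition \ref{key} gives
\[
\limsup_i\cE^+(D_i)\le\limsup_i\overline v(D_i^c)\le\overline v(D^{2c}).
\]
Now let $c\downarrow0$. The statement for $\cE^-$ is proved in the same way.

$(c)$ Choose $c>0$ with $D^{2c}\prec(D')^{-c}$. By Theorem \ref{generic} there are well posed data $D_i\to D^{2c}$, and $v_\Delta(D_i)\to Y^{D_i}(0)$ by $(a)$. Two applications of Proposition \ref{key} give
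\[
\cE^+(D)\le\overline v(D^c)\le\liminf_iY^{D_i}(0)\le\limsup_iY^{D_i}(0)\le\underline v\big((D')^{-c}\big)\le\cE^-(D').
\]

Now consider any pair with properties $(a)$--$(c)$. By $(c)$, the intervals $(\cE^-(D^c),\cE^+(D^c))$ are pairwise disjoint, so only countably many are nonempty. For the other values of $c$, properties $(a)$, $(b)$ and the density of well posed data determine $\cE(D^c)$. Finally, $(b)$ and $(c)$ give $\cE^\pm(D)=\lim_{c\downarrow0}\cE^\pm(D^{\pm c})$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Statements $(i)$ and $(ii)$ follow directly from the theorem. For $(iii)$, enlarging $W$ to $(W,B)$ does not change the scheme for $D^c$, hence does not change the values \eqref{def}. On the enlarged space, the data obtained by replacing $x$ with $x+\eps B$ are well posed by Remark \ref{indep}, and they converge to $D^c$.
\end{proof}

The proof also shows that $v_\Delta(D)\to\cE(D)$ whenever the entropy value exists.

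We can now attach a pair of functionals to equation \eqref{K}. After modification on a null set, we regard the coefficients as Borel non--anticipative functionals of the Brownian path which satisfy the assumptions identically. For $t<T$, let $D^{t,\phi,x}$ be the data on $[t,T]$ obtained by freezing the past of $(W,X)$ at $(\phi,x)$. Set
\[
u^\pm(t,\phi,x):=\cE^\pm(D^{t,\phi,x}).
\]
At each given point, $u^+=u^-$ for the data $D^c$, for all but countably many $c$.

\begin{theorem}[Feynman--Kac formula]\label{FK}
If $D$ is well posed, then for every $t<T$,
\[
u^-(t,W,X^D)\le Y^D(t)\le u^+(t,W,X^D)\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Let $\Delta$ run over the values $(T-t)/p$, $p\in\mathbb N$, so that $t=t_j$ for some $j$. By Lemma \ref{cons} and well--posedness, along a subsequence $X_\Delta\to X^D$ uniformly and $u_j(X_\Delta)\to Y^D(t)$, almost surely.

Let $w_j^c$ be the field of the scheme for $D^c$, with $c$ rational. Freezing the past commutes with solving a Lipschitz BSDE, as one sees on the Picard iterates. Hence, almost surely and for all $x$,
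\[
w_j^c(x(\cdot\wedge t))=v_\Delta\big((D^{t,W,x})^c\big).
\]
The value $u_j(X_\Delta)$ lies between the infimum and the supremum of $w_j$ over the paths of $\Lambda_L$ within $L\Delta$ of $X_\Delta(\cdot\wedge t)$. For $c>0$ and $\Delta$ small, Lemma \ref{mono} thus gives
\[
w_j^{-c}(X^D(\cdot\wedge t))\le u_j(X_\Delta)\le w_j^c(X^D(\cdot\wedge t)).
\]
We let $\Delta\to0$ and then $c\downarrow0$ in \eqref{def}.
\end{proof}

\section{Financial applications}\label{S5}

We return to the two kinds of model considered in \cite{CDMZ}. Below, $d=1$ and $\bar Y(t)=\delta^{-1}\int_{t-\delta}^tY(s)\,ds$, with no restriction on $\delta$ or $T$.

\subsection{The large investor problem}

In the spirit of \cite{CM}, suppose that the wealth $Y$ of an investor moves the short rate, which is a bounded Lipschitz function $r(t,Y(t),\bar Y(t))$. The stock follows
\[
dS(t)=S(t)\big[(r+\sigma_0\theta(t))\,dt+\sigma_0\,dW(t)\big],
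\]
with $\sigma_0>0$ and a bounded progressively measurable risk premium $\theta$. The investor wishes to replicate a claim which is a bounded Lipschitz functional of the path of $\log S$. If $Z/\sigma_0$ is the amount held in the stock, then
\[
dY(t)=\big(rY(t)+\theta(t)Z(t)\big)dt+Z(t)\,dW(t).
\]
The problem is fully coupled, since the hedge changes the payoff.

Take $X=(\int_0^\cdot Y\,ds,\int_0^\cdot r\,ds)$. Both $\bar Y$ and $\log S$ are Lipschitz functionals of $X$ with random coefficients. The wealth is bounded a priori, so we may truncate $y$ in $b$ and in the product $ry$. Then $(\mathrm A_1)$--$(\mathrm A_3)$ hold. The input $\eta$ represents errors in the recorded wealth and in the settlement price.

For a residual set of such errors, the claim has a unique replicating strategy (Theorem \ref{generic}). For well posed data, a larger claim has a larger price (Corollary \ref{cor}). If the entropy value exists, it is the limit of these prices as the errors disappear, in whatever way they do so.

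\subsection{Risk measures via $g$--expectations}

Following \cite{Del,CDMZ}, consider
\[
Y(t)=\xi+\beta\int_t^Tg_1(\bar Y(s))\,g_2(Z(s))\,ds-\int_t^TZ(s)\,dW(s),
\]
where $g_1,g_2$ are bounded and Lipschitz, $g_2(0)=0$, and $\beta\in\R$ is arbitrary. For bounded $\xi$, let $D_\xi$ be the corresponding data. The scheme does not depend on the level at which $b=y$ is truncated, once this level is large. So we may define
\[
\varrho(\xi):=\cE^-(D_{-\xi}).
\]
By Theorem \ref{main}, $\varrho$ is nonincreasing. It has the Fatou property: $\varrho(\xi)\le\liminf_n\varrho(\xi_n)$ if $\xi_n\to\xi$ boundedly in probability. For constant $\xi$, the scheme for $D_\xi^c$ gives $u_j\equiv\xi+c(1+T-t_j)$, and so $\varrho(\xi)=-\xi$. Whenever the equation with terminal value $-\xi$ is well posed, $\varrho(\xi)$ is the initial value of its solution. Thus the risk measure with short memory extends to memories of any length and strength, and it remains monotone.

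\section{Appendix: Proof of Theorem \ref{noise}}

Constants depend only on $\eps$, $L$, $T$ and the dimensions. Put
\[
g(t,x,y,z)=f(t,x,y,z)+\eps^{-1}z\,\Sigma^*(t)\,b(t,x,y),\qquad\ell(t)=L\big(1+|\Sigma(t)|/\eps\big).
\]
Then $\int_0^T\ell^2dt\le C$. For $|y|,|y'|\le R$ we have $|g|\le(1+R)\ell(1+|z|)$ and
\begin{equation}\label{g}
|g(t,x,y,z)-g(t,x',y',z')|\le\ell|z-z'|+\ell(1+|z'|)\big(|y-y'|+\|x-x'\|_t\wedge(2+2R)\big).
\end{equation}

\step{I} \emph{A stability estimate.} Call $(U,V)$ admissible if $|U|\le R$ and $dU=-G\,dt+V\,dW$ with $|G|\le(1+R)\ell(1+|V|)$. It\^o's formula for $|U|^2$, with localization, gives $\E_\tau\int_\tau^T|V|^2ds\le C_0$ for all stopping times $\tau$. The John--Nirenberg inequality \cite[Theorem 2.2]{Ka} then gives
\[
\E_t\exp\Big(\frac1{2C_0}\int_t^T|V|^2ds\Big)\le2 .
\]
Let $(U,V)$ and $(U',V')$ be admissible, with differences $\bar U,\bar V$. Set
\[
A=\ell(1+|V'|),\qquad\Gamma(t)=\exp\int_0^t(3A+2\ell^2)\,ds .
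\]
By Young's inequality, $\Gamma(T)/\Gamma(t)$ and $\int_t^TA\,ds$ have bounded $\cF_t$--conditional moments of every order.

Suppose that $|G-G'|\le\ell|\bar V|+A(|\bar U|+\rho)$ for a bounded process $\rho\ge0$. The drift of $\Gamma|\bar U|^2$ is then at least $\Gamma(\frac12|\bar V|^2-A\rho^2)$. Therefore
\begin{equation}\label{A1}
|\bar U(t)|^2+\frac12\E_t\int_t^T|\bar V|^2ds\le\E_t\Big[\frac{\Gamma(T)}{\Gamma(t)}\Big(|\bar U(T)|^2+\int_t^TA\rho^2ds\Big)\Big].
\end{equation}

\step{II} \emph{The decoupling field.} We first show that, for any $X\in\cS$, the BSDE with generator $g(t,X,\cdot,\cdot)$ and terminal value $h(X)$ has a unique admissible solution.

In the second term of $g$, replace $z$ by $z\min(1,j/|z|)$. The resulting BSDE is Lipschitz and has a bounded solution $(U^j,V^j)$. The added term has the form $V^j\theta$ with $\theta$ bounded. After a change of measure, the proof of \eqref{bd} gives $|U^j|\le R$, so the solution is admissible.

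For $j'>j\ge1$, apply \eqref{A1} with $\rho=\mathbf 1_{\{|V^{j'}|>j\}}$. As
\[
\int_0^TA\rho^2ds\le\frac{2\sup\ell}{j}\int_0^T|V^{j'}|^2ds,
\]
the sequence is Cauchy, and its limit is an admissible solution. Uniqueness follows from \eqref{g} and \eqref{A1}.

For $(t,x)\in[0,T]\times\Lambda$, let $X^{t,x}$ equal $x$ on $[0,t]$ and solve $dX=\eps\,dN+\sigma(s,X)\,dW^\perp$ afterwards. Let $(U^{t,x},V^{t,x})$ be the admissible solution along $X^{t,x}$, and put $\mathbf u(t,x)=U^{t,x}(t)$. On $[t,T]$ the equation involves only the past of $W^\perp$ and the increments of $W$ after $t$. So $\mathbf u(t,x)$ is a functional of $W^\perp$ up to time $t$.

Since $\E_t\|X^{t,x}-X^{t,x'}\|_T^4\le C\|x-x'\|_t^4$, estimates \eqref{g} and \eqref{A1} give
\begin{equation}\label{A2}
|\mathbf u(t,x)-\mathbf u(t,x')|\le C\|x-x'\|_t .
\end{equation}
The same estimates show that $t\mapsto\mathbf u(t,x)$ is continuous in probability. We fix a progressively measurable version which satisfies \eqref{A2} identically. Approximating $X^{0,0}(\cdot\wedge t)$ by $\cF_t$--measurable paths taking finitely many values, and using uniqueness and \eqref{A1}, we obtain
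\begin{equation}\label{A3}
U^{0,0}(t)=\mathbf u(t,X^{0,0})\quad\text{a.s., for every }t .
\end{equation}

\step{III} \emph{Change of measure and existence.} Let $\beta$ be progressively measurable with $|\beta|\le L$, and put
\[
\tilde W=W+\eps^{-1}\int_0^\cdot\Sigma^*\beta\,ds .
\]
Let $\Q$ be the Girsanov measure under which $\tilde W$ is a Brownian motion. Because $\int_0^T|\Sigma^*\beta|^2ds\le C$, both $d\Q/d\PP$ and its inverse have bounded moments of all orders.

Since $\Theta\Sigma^*=0$, we have $\int_0^\cdot\Theta\,d\tilde W=W^\perp$. Thus the coefficients and $\mathbf u$ are the same functionals of $\tilde W$ as of $W$. Let $(\hat X,\hat U,\hat V)$ be the triple $(X^{0,0},U^{0,0},V^{0,0})$ with $W$ replaced by $\tilde W$. Then
\[
d\hat X=\eps\,dN+\Sigma\Sigma^*\beta\,dt+\sigma(t,\hat X)\,dW^\perp,\qquad
d\hat U=-g(t,\hat X,\hat U,\hat V)\,dt+\hat V\,d\tilde W,
\]
with $\hat U(T)=h(\hat X)$, and $\hat U(t)=\mathbf u(t,\hat X)$ by \eqref{A3}.

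By \eqref{A2}, the equation
\[
dX^*=\eps\,dN+\Sigma\Sigma^*b(t,X^*,\mathbf u(t,X^*))\,dt+\sigma(t,X^*)\,dW^\perp
\]
has a unique solution in $\cS$. Take $\beta=b(t,X^*,\mathbf u(t,X^*))$. Then $\hat X=X^*$ by pathwise uniqueness, and the equation for $\hat U$ becomes $d\hat U=-f(t,X^*,\hat U,\hat V)\,dt+\hat V\,dW$. By Step I, $\hat V$ is square integrable under $\PP$. Hence $\hat U=Y^{X^*}$ and $\Psi^\Sigma(X^*)=\eps N$.

\step{IV} \emph{Stability.} Let $X\in\cS$, $e=\Psi^\Sigma(X)-\eps N$ and $Y=Y^X$. Apply Step III with $\beta=b(t,X,Y(t))$. Then
\[
X-\hat X=e+\int_0^\cdot\big(\sigma(s,X)-\sigma(s,\hat X)\big)dW^\perp,
\]
so $\|X-\hat X\|\le C\|e\|$.

Under $\Q$, the pair $(Y,Z^X)$ is an admissible solution of the BSDE driven by $\tilde W$ with generator $g(t,X,\cdot,\cdot)$. We use \eqref{A1} under $\Q$, with $\rho(t)=\|X-\hat X\|_t\wedge(2+2R)$, and H\"older's inequality:
\[
\E^\Q|Y(t)-\hat U(t)|^2\le C\big(\E^\Q\rho(T)^4\big)^{1/2}\le C\big(\E\rho(T)^8\big)^{1/4}\le C\|e\|^{1/2}.
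\]
As $Y$ and $\hat U$ are bounded, returning to $\PP$ gives $\E|Y(t)-\hat U(t)|^2\le C\|e\|^{1/4}$. By \eqref{A2},
\[
\E|Y(t)-\mathbf u(t,X)|^2\le C\big(\|e\|^2+\|e\|^{1/4}\big).
\]
Subtracting the equations for $X$ and $X^*$, we find
\[
\E\|X-X^*\|_t^2\le C\big(\|e\|^2+\|e\|^{1/4}\big)+C\int_0^t\big(1+|\Sigma(s)|^2\big)\,\E\|X-X^*\|_s^2\,ds .
\]
Gronwall's lemma ends the proof.\ \rule{0.5em}{0.5em}

\end{document}
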